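# Fully Dynamic Spanners: Optimal Size with Worst-Case Recourse

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $(2k-1)$-spanner of a graph is a subgraph that preserves all distances up to a factor of $2k-1$. When edges are inserted and deleted over time, we want to keep two quantities small:

- the *size* of the spanner, ideally the extremal bound $\mathrm{ex}(n,2k)=O(n^{1+1/k})$, and
- the *recourse*, i.e., the number of edges that enter or leave the spanner in one update.

Against an adaptive adversary, polylogarithmic recourse with near-optimal size was known only on average over the updates, or with polylogarithmic stretch. We give a deterministic algorithm with stretch $2k-1$, size $(1+\varepsilon)\,\mathrm{ex}(n,2k)$ and **worst-case** recourse $O(\varepsilon^{-2}\log n)$, for every $k$.

This follows from a general reduction. Suppose that updates can be undone and that supersets of feasible solutions are feasible. Then a deterministic algorithm with solution size $B$ and amortized recourse $\rho$ yields one with size $O(B)$ and worst-case recourse $O(\rho\log B)$. We show that the factor $\log B$ cannot be improved in this generality. Our results concern recourse only: the spanner algorithm takes exponential time per update.

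# Part I. Extended Abstract

## 1 Introduction

Let $G$ be an undirected, unweighted graph on $n\ge 3$ vertices. A subgraph $H$ is a *$(2k-1)$-spanner* of $G$ if the endpoints of every edge of $G$ are within distance $2k-1$ in $H$. Call a cycle *short* if it has at most $2k$ edges, and let $\mathrm{ex}(n,2k)$ be the maximum number of edges in an $n$-vertex graph with no short cycle.

The greedy algorithm finds a $(2k-1)$-spanner with at most $\mathrm{ex}(n,2k)$ edges [ADD+93]. This is optimal, because a graph with no short cycle has no such spanner other than itself. The Moore bound gives $\mathrm{ex}(n,2k)\le n^{1+1/k}+n$ (see [AHL02]).

In the *fully dynamic* setting, each update inserts or deletes one edge of $G$. We judge an algorithm by its stretch, its size and its recourse. Bhattacharya, Saranurak and Sukprasert [BSS22] showed that all three can be near-optimal against an adaptive adversary, provided that recourse is amortized. Their algorithm can still change polynomially many edges in a single update. To our knowledge, the following question has remained open, even for algorithms with unlimited computation.

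- **Q1:** Can we maintain a $(2k-1)$-spanner with $\tilde O(n^{1+1/k})$ edges and $\mathrm{polylog}(n)$ **worst-case** recourse against an adaptive adversary?

Gaps between amortized and worst-case recourse are usually closed one problem at a time. This suggests a broader question.

- **Q2:** Is there a general method for turning amortized recourse into **worst-case** recourse, and what must it lose?

We answer Q1 affirmatively, and we answer Q2 for all *reversible monotone* problems. These are the problems whose updates can be undone and whose feasible solutions are closed under supersets. Formal definitions are in Section 2. Throughout, $\varepsilon\in(0,1]$.

**Theorem 1.1.** *For every $k\ge1$, there is a deterministic algorithm that maintains a $(2k-1)$-spanner of a fully dynamic graph with at most $(1+\varepsilon)\,\mathrm{ex}(n,2k)$ edges and $O(\varepsilon^{-2}\log n)$ **worst-case** recourse.*

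**Theorem 1.2.** *If a reversible monotone problem has a $(B,\rho)$-amortized algorithm, then it has a deterministic algorithm with solution size at most $(2+\varepsilon)B$ and **worst-case** recourse $O(\varepsilon^{-1}\rho\log B)$.*

**Theorem 1.3.** *For every even $B\ge 2$ and every $M$, there is a reversible monotone problem with a $(B,2)$-amortized algorithm, on which every deterministic algorithm with solution size at most $M$ has worst-case recourse $\Omega(\log B)$.*

Theorem 1.1 extends to fault-tolerant spanners and to weighted graphs (Section 8.2). We emphasize that none of these results gives an efficient update time.

### 1.1 Prior Work

**Dynamic spanners.** Table 1 lists the closest results. If a paper bounds only its worst-case update time, we enter that bound as its recourse.

| Stretch | Size | **Worst-case** recourse | Adversary | Paper |
|---|---|---|---|---|
| $2k-1$ | $\tilde O(n^{1+1/k})$ | amortized bound only | oblivious | [BKS12] |
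| $2k-1$ | $\tilde O(n^{1+1/k})$ | $2^{O(k)}\log^3 n$ w.h.p. | oblivious | [BFH19] |
| $2k-1$ | $O(n^{1+1/k}\log n)$ | amortized bound only | adaptive | [BSS22] |
| $3$ | $\tilde O(n^{3/2})$ | $\tilde O(\sqrt n)$ | adaptive | [BSS22] |
| $\mathrm{polylog}(n)$ | $\tilde O(n)$ | $\mathrm{polylog}(n)$ | adaptive | [MPS25] |
| at least $\mathrm{poly}(k)$ | $n^{1+O(1/k)}$ | $n^{O(1/k)}$ | adaptive | [CP26] |
| $2k-1$ | $(1+\varepsilon)\,\mathrm{ex}(n,2k)$ | $O(\varepsilon^{-2}\log n)$ | adaptive | **our result** |

*Table 1: Fully dynamic spanners. The earlier algorithms run in polynomial time, and ours does not.*

For constant stretch against an adaptive adversary, Theorem 1.1 lowers the worst-case recourse from polynomial to logarithmic. For large $k$, it improves the recourse even over the bound for an oblivious adversary.

**De-amortizing recourse.** Our starting point is the dynamic set cover algorithm of Bhattacharya, Cen and Panigrahi [BCP25], which builds on the background threads of Solomon, Uzrad and Zhang [SUZ24]. We use four ideas from [BCP25]:

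1. A replacement solution is prepared in the background and catches up with the updates that it missed.
2. It enters the output gradually through a buffer, so that switching to it adds nothing.
3. A scheduler limits which threads may copy, which avoids losing a factor equal to the number of levels.
4. Removals are spread out by garbage collection.

Black-box transformations are known for matchings [SS21] and for set cover [SU25]. Like [BCP25], they use the fact that a solution can be patched with one change after any update. Spanners have no such patch, and this is the obstacle that we must overcome.

We also use a slack that grows a little from each level to the next. This device appears in the expander pruning algorithm of Meierhans, Probst Gutenberg and Saranurak [MPS25], who trace it to earlier work on parallel pruning. The proof of Theorem 1.3 is the classical adversary for the cup game (see [DS87, DR91]).

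### 1.2 Organization of the Rest of the Paper

Section 2 sets up the model and our potential function. Section 3 explains the algorithm informally, and Section 4 lists open problems. Part II proves Theorem 1.2. Part III proves Theorems 1.1 and 1.3.

## 2 Preliminaries

**Reversible Monotone Problems.** A *problem* consists of a set of instances, an initial instance and a universe of *items*. An *update* moves from one instance to another, and finitely many updates are available at each instance. Each instance has a family of *feasible* finite sets of items.

The problem is *reversible* if every update $u$ from $I$ to $I'$ has an inverse $\bar u$ from $I'$ to $I$. It is *monotone* if every superset of a feasible set is feasible.

An algorithm chooses an initial feasible set and then handles one update per *time-step*. Its *recourse* in a time-step is the number of items added or removed.

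**Amortized Algorithms.** A *walk* is a finite sequence of consecutive updates. It is *closed* if it ends at the instance where it starts. A *history* is a walk from the initial instance.

A deterministic algorithm $\mathcal A$ assigns to each history $h$ a set $\mathrm{sol}(h)$ that is feasible for the last instance of $h$. Let $W$ be a walk that continues $h$. We write $\mathrm{cost}(h,W)$ for the number of additions that $\mathcal A$ makes along $W$, and $\mathrm{new}(h,W)$ for the set of items added. Thus
$$|\mathrm{new}(h,W)|\le \mathrm{cost}(h,W),\qquad \mathrm{sol}(hW)\subseteq \mathrm{sol}(h)\cup \mathrm{new}(h,W).$$

**Definition 1.** Let $B\ge2$ and $\rho\ge1$ be integers. A deterministic algorithm is *$(B,\rho)$-amortized* if its solutions have size at most $B$, and there is a constant $c$ such that it makes at most $\rho|h|+c$ additions along every history $h$.

**Potentials and Drains.** Fix such an algorithm and an integer $L\ge1$. For each *level* $i\in\{0,\dots,L\}$, define
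$$\theta_i:=2\rho\,(2-i/L),\qquad \Phi_i(h):=\max_{W\text{ closed}}\big(\mathrm{cost}(h,W)-\theta_i|W|\big),$$
where $W$ ranges over the closed walks that continue $h$.

The empty walk has value $0$. Since $\mathrm{cost}(h,W)\le\rho(|h|+|W|)+c$ and $\theta_i\ge2\rho$, only finitely many walks have nonnegative value. Hence the maximum exists. Since $\theta_i$ decreases with $i$, we have
$$0\le\Phi_0(h)\le\Phi_1(h)\le\dots\le\Phi_L(h).\tag{1}$$

**Definition 2.** An *$i$-drain* of $h$ is a closed walk that attains $\Phi_i(h)$. We call $i$ its level. Ties are broken by a fixed rule.

A drain consists of imaginary updates. It changes the state of $\mathcal A$ but returns to the same instance. Set $\lambda:=8\rho$, so that $2\theta_i\le\lambda$ for all $i$.

**Lemma 2.1.** *If $W$ is an $i$-drain of $h$, then $\Phi_i(hW)=0$. Moreover, for every single update $u$ and every level $j$,*
$$\Phi_j(hu)+\mathrm{cost}(h,u)\le\Phi_j(h)+\lambda.\tag{2}$$
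*Finally, let $h'$ be obtained from $h$ by appending $w$ single updates and any number of drains, in any order, at total cost $C$.*

1. *If all these drains have level at most $j$, then $\Phi_j(h')\le\Phi_j(h)+\lambda w$.*
2. *If all these drains have level less than $j$, then $C\le 2L\,(\Phi_j(h)+\lambda w)$.*

*Proof.* Let $W'$ attain $\Phi_j(hu)$. The walk $uW'\bar u$ is closed, has length $|W'|+2$, and costs at least $\mathrm{cost}(h,u)+\mathrm{cost}(hu,W')$. This proves (2).

Next, let $W$ be any closed walk that continues $h$. Following $W$ by a walk that attains $\Phi_j(hW)$ shows that
$$\Phi_j(hW)+\mathrm{cost}(h,W)-\theta_j|W|\le\Phi_j(h).$$
If $W$ is an $i$-drain, then taking $j=i$ gives $\Phi_i(hW)=0$.

An $i$-drain has nonnegative value, so $|W|\le\mathrm{cost}(h,W)/\theta_i$. For $j\ge i$ we have $(\theta_i-\theta_j)/\theta_i\ge(j-i)/(2L)$. Therefore
$$\Phi_j(hW)+\frac{j-i}{2L}\,\mathrm{cost}(h,W)\le\Phi_j(h).\tag{3}$$
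Both items follow by summing (2) and (3) over the appended pieces and using $\Phi_j(h')\ge0$. ∎

## 3 Technical Overview

This section is informal, and the proofs do not depend on it.

### 3.1 Why Background Copying Is Not Enough

Let $G$ consist of an edge $ab$ and $s$ internally disjoint paths of length three from $a$ to $b$. Dropping the last edge of each path leaves a $3$-spanner. Once $ab$ is deleted, all $s$ dropped edges are needed immediately. So the current solution may not survive until a background solution is ready. The algorithm must recognize such dangers before they materialize.

### 3.2 Our Algorithm: Take I

We let the algorithm attack itself. In the example, the closed walk "delete $ab$, then insert $ab$" makes the greedy algorithm add $s$ edges in two updates. A drain finds the most damaging attack of this kind and carries it out in simulation. Afterwards the potential is zero, and by (2) the next real update causes only $O(\rho)$ additions.

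We would like to drain again after every update. However, a drain of small value can be very long and very costly.

### 3.3 Our Algorithm: Take II

Graded thresholds control this cost. Suppose that we drained at level $i+1$ about $2^i$ time-steps ago. By Lemma 2.1, a drain at level $i$ now costs $O(\rho L2^i)$. A background thread can copy its items in $2^i$ time-steps while the lower levels protect the old solution.

With $L\approx\log B$ threads, each copying $O(\rho L)$ items per time-step, this leads to recourse $O(\rho\log^2B)$.

### 3.4 Our Algorithm: Take III

To remove the second logarithm, we allow only one thread to copy in each time-step. A drain receives time proportional to its *actual* cost, and the innermost active thread has priority.

The danger is that an outer thread never gets to copy. But the drains that the inner threads keep all lie on a single history, so they all draw on the same potential. Their total cost over $2^i$ time-steps is therefore $O(\rho L2^i)$, with no further factor for the number of levels. At a suitable copying speed they occupy at most half of the time-steps, and the outer thread uses the other half.

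## 4 Closing Remarks

Our algorithm is inefficient in one place, namely in finding a drain. For spanners, exhaustive search does this in exponential time and polynomial space. The main open problem is to obtain the bounds of Theorem 1.1 in polynomial time.

Theorem 1.3 is about the general reduction and gives no lower bound for spanners. We do not know whether optimal-size spanners can be maintained with constant worst-case recourse. It would also be interesting to handle weighted graphs with no loss in stretch or size.

# Part II. From Amortized to Worst-Case Recourse

## 5 An Algorithm for $2^L$ Time-Steps

We first maintain a set $S$ that only grows. We prove the following lemma, where $\kappa:=24\lambda L=192\rho L$.

**Lemma 5.1.** *Let $h$ be a history that ends at the current instance and has $\Phi_L(h)=0$. Starting from $S=\mathrm{sol}(h)$, we can keep $S$ feasible for the next $2^L$ time-steps by adding at most $6\kappa$ items per time-step.*

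The algorithm is a recursive procedure $\mathrm{Serve}(j,h)$. It handles $2^j$ time-steps and returns a history. Time passes only inside calls with $j=0$.

### 5.1 The Base Case

$\mathrm{Serve}(0,h)$ receives the next update $u$, adds $\mathrm{new}(h,u)$ to $S$, and returns $hu$.

### 5.2 The Recursive Case

For $j\ge1$, the call keeps a *foreground* history $h$, a *background* history $g$ and a *buffer* $Q$ of items. It has four phases.

**Preparation Phase.** Let $W$ be a $(j-1)$-drain of $h$. Set $g\gets hW$ and $Q\gets\mathrm{new}(h,W)$. Let $m\ge0$ be the smallest integer with $\mathrm{cost}(h,W)\le\kappa2^m$.

**Catch-Up Phase.** For $a=m-1,m-2,\dots,0$, do the following.

1. Set $h\gets\mathrm{Serve}(a,h)$. In each *free* time-step of this call (defined below), move $4\kappa$ items from $Q$ to $S$, or all of $Q$ if it is smaller.
2. Let $U$ be the walk of real updates received during that call, and let $W'$ be an $a$-drain of $gU$. Set $Q\gets\mathrm{new}(g,UW')$, and then $g\gets gUW'$.

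**Switch Phase.** Discard $h$. At the start of the next time-step, add all of $Q$ to $S$. Handle that time-step by setting $g\gets\mathrm{Serve}(0,g)$.

**Tail Phase.** For $i=m,m+1,\dots,j-1$, set $g\gets\mathrm{Serve}(i,g)$. Then return $g$.

### 5.3 Busy and Free Time-Steps

A call with $j=0$ has no *busy* time-steps. The busy time-steps of a call with $j\ge1$ are:

- all time-steps of its catch-up phase, and
- the busy time-steps of the calls made in its tail phase.

Every other time-step of the call is *free*. Equivalently, a time-step is free for a call exactly when neither that call nor any call nested in it is in a catch-up phase. This is known when the time-step is executed, so the algorithm is online.

## 6 Analysis of the Algorithm

**Definition 3.** For $j\ge-1$, a history $h$ is *$j$-ready* if it ends at the current instance, $\mathrm{sol}(h)\subseteq S$, and
$$\Phi_i(h)\le2\lambda\cdot2^i\qquad\text{for all }0\le i\le j.$$

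**Lemma 6.1.** *Let $0\le j\le L$, and suppose that $\mathrm{Serve}(j,h)$ is called on a $j$-ready history. Then the following hold.*

- *(a) The call lasts exactly $2^j$ time-steps, and $S$ is feasible at the end of each of them. Every nested call $\mathrm{Serve}(i,\cdot)$ receives an $i$-ready history.*
- *(b) The returned history is $(j-1)$-ready. It is obtained from $h$ by appending the $2^j$ real updates and some drains of level less than $j$.*
- *(c) If $C$ is the cost of the appended part, then at most $2C/\kappa$ time-steps are busy. At least half of the time-steps are free.*

We use induction on $j$. For $j=0$, the set $S$ contains $\mathrm{sol}(hu)$ after the time-step, so it is feasible by monotonicity. The other assertions are immediate. In Sections 6.1–6.3, we fix $j\ge1$ and assume the lemma for all smaller values.

### 6.1 The Catch-Up Phase

**Claim 6.2.** *We have $m\le j-1$, and each call $\mathrm{Serve}(a,h)$ in the catch-up phase receives an $a$-ready history.*

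*Proof.* By Lemma 2.1(2), the drain of the preparation phase costs at most
$$2L\,\Phi_j(h)\le4\lambda L\,2^j\le\kappa\,2^{j-1}.$$
Hence $m\le j-1$. The original $h$ is $j$-ready, so it is also $(m-1)$-ready. By induction, each call $\mathrm{Serve}(a,h)$ returns an $(a-1)$-ready history, which is what the next call needs. ∎

**Claim 6.3.** *At the start of iteration $a$ of the catch-up phase, $g$ ends at the current instance and*
$$|Q|\le\kappa2^{a+1},\qquad\Phi_{a+1}(g)=0,\qquad\mathrm{sol}(g)\subseteq S\cup Q.$$
*The same holds with $a=-1$ at the start of the switch phase.*

*Proof.* Consider first $a=m-1$, which includes the case $m=0$. The bound on $|Q|$ follows from the choice of $m$. By (1) and Claim 6.2, we have $\Phi_m(g)\le\Phi_{j-1}(g)=0$. The inclusion holds because $\mathrm{sol}(h)\subseteq S$.

Now assume the claim for some $a\ge0$. By part (c) for level $a$, the call $\mathrm{Serve}(a,h)$ has at least $2^a/2$ free time-steps. These suffice to move $4\kappa\cdot2^a/2=\kappa2^{a+1}$ items. So the whole buffer is copied, and $\mathrm{sol}(g)\subseteq S$ when the call returns.

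We then append $2^a$ updates and an $a$-drain to $g$. Since $\Phi_{a+1}(g)=0$ beforehand, Lemma 2.1(2) bounds their total cost by $2L\lambda2^a\le\kappa2^a$. The new history ends at the current instance and has $\Phi_a(g)=0$. Every item that its solution has gained lies in the new buffer. This is the claim for $a-1$. ∎

In particular, once $Q$ is added to $S$ in the switch phase, the history $g$ is $0$-ready.

### 6.2 The Tail Phase

**Claim 6.4.** *Each call $\mathrm{Serve}(i,g)$ in the tail phase receives an $i$-ready history, and the final $g$ is $(j-1)$-ready.*

*Proof.* We go through the calls in order. In each case $g$ was just returned by a call on a ready history. So it ends at the current instance and satisfies $\mathrm{sol}(g)\subseteq S$. It remains to bound the potentials.

After the preparation phase we have $\Phi_{j-1}(g)=0$, and all drains appended to $g$ later have level less than $j-1$. Once $\tau$ real updates have been appended, Lemma 2.1(1) and (1) therefore give
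$$\Phi_b(g)\le\lambda\tau\qquad\text{for all }b\le j-1.\tag{4}$$
The catch-up and switch phases last $(2^m-1)+1=2^m$ time-steps. Hence $\mathrm{Serve}(i,g)$ is called at $\tau=2^i$, and (4) gives the required bounds for levels $i-1$ and $i$. For the lower levels there are two cases.

*Case 1: $i>m$.* The preceding call $\mathrm{Serve}(i-1,\cdot)$ returned an $(i-2)$-ready history, as required.

*Case 2: $i=m$.* Let $b<m$. At the end of iteration $b$ of the catch-up phase, we had $\Phi_b(g)=0$. Since then, we have appended $(2^b-1)+1=2^b$ real updates and only drains of level less than $b$. Thus $\Phi_b(g)\le\lambda2^b$.

The last call is $\mathrm{Serve}(j-1,\cdot)$, and it returns a $(j-2)$-ready history at $\tau=2^j$. By (4), this history also has $\Phi_{j-1}(g)\le\lambda2^j=2\lambda\cdot2^{j-1}$. ∎

Thus all nested calls receive ready histories, and together they last $2^j$ time-steps. Parts (a) and (b) of Lemma 6.1 follow by induction.

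### 6.3 Bounding the Busy Time-Steps

**Claim 6.5.** *Part (c) of Lemma 6.1 holds.*

*Proof.* Let $C_0$ be the cost of the drain in the preparation phase. The catch-up phase lasts $2^m-1$ time-steps. This is at most $2C_0/\kappa$: it is zero if $m=0$, and otherwise $C_0>\kappa2^{m-1}$ by the minimality of $m$.

By induction, each call in the tail phase has at most $2/\kappa$ busy time-steps per unit of cost that it appends to $g$. The first drain and the pieces appended by these calls are disjoint parts of the returned history. Hence at most $2C/\kappa$ time-steps are busy.

By part (b) and Lemma 2.1(2), applied to the original history $h$,
$$C\le2L\,(\Phi_j(h)+\lambda2^j)\le6\lambda L\,2^j=\frac{\kappa}{4}\,2^j.$$
So at most $2^j/2$ time-steps are busy. ∎

This completes the proof of Lemma 6.1.

### 6.4 Analyzing Recourse

*Proof of Lemma 5.1.* By (1), the history $h$ is $L$-ready. We run $\mathrm{Serve}(L,h)$, which keeps $S$ feasible by Lemma 6.1. In a given time-step, items enter $S$ in three ways.

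- **Copying in a catch-up phase.** The active calls are nested. A call copies only if no call nested in it is in a catch-up phase. So at most one call copies, and it adds at most $4\kappa$ items.
- **A switch phase.** Exactly one call $\mathrm{Serve}(0,\cdot)$ handles the time-step, and only its parent can add a buffer at this point. By Claim 6.3, this adds at most $\kappa$ items.
- **The update itself.** The call $\mathrm{Serve}(0,h')$ receives a $0$-ready history. By (2), it adds at most $\Phi_0(h')+\lambda\le3\lambda\le\kappa$ items.

The total is at most $6\kappa$. ∎

## 7 Arbitrarily Long Update Sequences

We now combine overlapping runs of Lemma 5.1 and discard old items gradually.

**Parameters.** Let $L\ge1$ be the largest integer such that
$$12\kappa\,2^L=2304\,\rho L\,2^L\le\varepsilon B,\tag{5}$$
and set $T:=2^L$. If no such $L$ exists, then $B=O(\rho/\varepsilon)$. In that case we simply output the solution of $\mathcal A$, whose recourse is at most $2B$.

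Otherwise $L\le\log_2B$, and the maximality of $L$ gives $B/T=O(\rho L/\varepsilon)$. Hence
$$r:=\lceil 2B/T\rceil+12\kappa=O(\varepsilon^{-1}\rho\log B).$$

**Runs.** Let $h_0$ be an $L$-drain of the empty history. After time-step $(e+1)T/2$, form $h_{e+1}$ by appending to $h_e$ the last $T/2$ real updates and then an $L$-drain. Thus $\Phi_L(h_e)=0$ for every $e$.

*Run $e$* applies Lemma 5.1 to $h_e$, using a private set $S_e$. It is *active* during time-steps $eT/2+1,\dots,eT/2+T$. At any time, the active runs are either run $0$ alone or two consecutive runs.

**The Output.** The output starts as $\mathrm{sol}(h_0)$. In each time-step we do the following.

1. Add to the output every item that an active run adds to its private set.
2. If some run $e\ge1$ is in its first $T/2$ time-steps, add the next $\lceil2B/T\rceil$ items of $\mathrm{sol}(h_e)$.
3. Call an item of the output *garbage* if it lies in the private set of no active run. Remove $r$ garbage items, or all of them if there are fewer.

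Step 3 is the garbage collection rule of [BCP25].

**Lemma 7.1.** *The output is always feasible, and its worst-case recourse is at most $2r$. Its size is always at most*
$$\varepsilon B+\max_e\,|\mathrm{sol}(h_e)\cup\mathrm{sol}(h_{e+1})|.$$

*Proof.* The output contains $S_0$ throughout run $0$. For $e\ge1$, it contains $S_e$ throughout the second half of run $e$. These periods cover all time-steps, so the output is feasible by monotonicity.

Steps 1 and 2 add at most $r$ items, and Step 3 removes at most $r$.

We prove the size bound by induction on time. It holds initially. If garbage remains at the end of a time-step, then $r$ items were removed, and the output did not grow. Otherwise the output lies in the private sets of at most two consecutive runs. Each of these has gained at most $6\kappa T$ items since it started, and $12\kappa T\le\varepsilon B$ by (5). ∎

Theorem 1.2 follows, because $|\mathrm{sol}(h_e)\cup\mathrm{sol}(h_{e+1})|\le2B$.

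# Part III. Spanners and a Lower Bound

## 8 Fully Dynamic Spanners

The instances are the graphs on a fixed set of $n$ vertices, starting from the empty graph. The items are the pairs of vertices. We declare a set $S$ feasible for $G$ if $S\cap E(G)$ is a $(2k-1)$-spanner of $G$. This problem is reversible and monotone.

The spanner that we report is $S\cap E(G)$. Its size is at most $|S|$, and its recourse exceeds that of $S$ by at most one.

### 8.1 Proof of Theorem 1.1

We take $\mathcal A$ to be the dynamic greedy algorithm, which also underlies [BSS22]. It maintains a subgraph $H$ of $G$. After an update, it first removes the deleted edge from $H$, if there is one. Then, while some edge of $G$ has its endpoints at distance more than $2k-1$ in $H$, it adds the first such edge in a fixed order.

The result is a $(2k-1)$-spanner. No addition closes a short cycle, so $|H|\le B:=\mathrm{ex}(n,2k)$. Each update removes at most one edge from $H$. Therefore
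$$\mathrm{cost}(h,W)\le B+|W|\qquad\text{for all }h\text{ and }W.\tag{6}$$
So $\mathcal A$ is $(B,\rho)$-amortized for every integer $\rho\ge1$.

We apply Section 7 with $\rho:=\lceil1/\varepsilon\rceil$. The worst-case recourse is $O(\varepsilon^{-2}\log n)$. If no $L$ satisfies (5), the size is at most $B$ and we are done.

Otherwise, write $h_{e+1}=h_eUW$, where $U$ consists of $T/2$ real updates and $W$ is an $L$-drain. By (5), we have $|U|\le\varepsilon B$. Since $W$ has nonnegative value and $\theta_L=2\rho$, inequality (6) gives $2\rho|W|\le B+|W|$. Hence
$$|W|\le\frac{B}{2\rho-1}\le\varepsilon B.$$
Each update removes at most one edge from $H$, so
$$|\mathrm{sol}(h_e)\setminus\mathrm{sol}(h_{e+1})|\le|U|+|W|\le2\varepsilon B.$$
By Lemma 7.1, the output has size at most $(1+3\varepsilon)B$. Replacing $\varepsilon$ by $\varepsilon/3$ proves the theorem. ∎

**Remark.** By (6), every drain has length at most $B$. The behavior of $\mathcal A$ depends only on the current pair $(G,H)$. So a drain can be found in time $n^{O(B)}$ and polynomial space.

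### 8.2 Extensions

A subgraph $H$ is an *$f$-vertex-fault-tolerant* $(2k-1)$-spanner of $G$ if $H-F$ is a $(2k-1)$-spanner of $G-F$ for every set $F$ of at most $f$ vertices.

**Corollary 8.1.** *For $1\le f\le n$, there is a deterministic algorithm that maintains an $f$-vertex-fault-tolerant $(2k-1)$-spanner with $O(f^{1-1/k}n^{1+1/k})$ edges and $O(\log n)$ worst-case recourse.*

*Proof.* We change the greedy rule as follows. An edge $e=uv$ outside $H$ is added if some set $F_e$ of at most $f$ vertices, other than $u$ and $v$, meets every $u$–$v$ path in $H$ with at most $2k-1$ edges. When no such edge remains, $H$ is fault-tolerant.

We bound $|H|$ by the sampling argument of Bodwin and Patel [BP19]. For each edge $e$ of $H$, let $F_e$ be the set used when $e$ was last added. Sample each vertex independently with probability $p=1/(2f)$. Keep $e$ if both of its endpoints are sampled and no vertex of $F_e$ is sampled. This happens with probability at least $p^2(1-p)^f\ge p^2/2$.

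The kept edges contain no short cycle. Indeed, let $e$ be the most recently added edge of such a cycle. The rest of the cycle was in $H$ when $e$ was added, so it contains a vertex of $F_e$. That vertex is sampled, which contradicts the fact that $e$ was kept.

Let $N$ be the number of sampled vertices. Since $np\ge1/2$, we have $\mathbb E[N^2]\le3(np)^2$. The Moore bound and Jensen's inequality give
$$\frac{p^2|H|}{2}\le2\,\mathbb E\big[N^{1+1/k}\big]\le6\,(np)^{1+1/k}.$$
Hence $|H|\le24f^{1-1/k}n^{1+1/k}$.

Each update still removes at most one edge, so (6) holds with this size bound in place of $B$. We apply Theorem 1.2 with $\rho=\varepsilon=1$, calling $S$ feasible if $S\cap E(G)$ is a fault-tolerant spanner. ∎

**Corollary 8.2.** *For edge weights in $[1,\Lambda]$, there is a deterministic algorithm that maintains a spanner of stretch $(1+\varepsilon)(2k-1)$ with $O(\varepsilon^{-1}\log(2\Lambda)\cdot\mathrm{ex}(n,2k))$ edges and $O(\log n)$ worst-case recourse.*

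*Proof.* Group the edges into $O(\varepsilon^{-1}\log(2\Lambda))$ classes, so that weights within a class differ by a factor of at most $1+\varepsilon$. Run Theorem 1.1, with its parameter set to $1$, on each class separately. An update affects only one class. ∎

## 9 The Logarithmic Factor Is Necessary

*Proof of Theorem 1.3.* Let $q=B/2$, and take $M+q$ items. An instance gives each item $i$ a *load* $x_i\ge0$. Each load is a multiple of $1/q!$, and the total load is at most $q$. Initially all loads are zero.

An update changes the load vector by at most $1$ in the $\ell_1$ norm. A set is feasible if it contains every item with load at least $1$. This problem is reversible and monotone.

**The amortized algorithm.** Add an item when its load reaches $1$, and drop it when its load falls below $1/2$. The solution has at most $2q=B$ items. Before each addition, the load of that item has risen by at least $1/2$ since it was last dropped, or since the start. So this algorithm is $(B,2)$-amortized.

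**The adversary.** Consider any deterministic algorithm with size at most $M$ and worst-case recourse at most an integer $R\ge1$. We may assume that $R<q$. Let $Z$ be a set of $q$ items outside its initial solution. While $|Z|>R$, the adversary does the following.

1. It raises the load of each item of $Z$ by $1/|Z|$.
2. It removes exactly $R$ items from $Z$, including all items of $Z$ that the algorithm has just added.

There are at most $q$ updates, so the total load is at most $q$. Before each update, $Z$ is disjoint from the solution, and all its items have the same load. This load must stay below $1$ after the update, since otherwise the algorithm would have to add $|Z|>R$ items.

We sum the increments over the values $z=q,\,q-R,\,q-2R,\dots$ that exceed $R$. The last such value is at most $2R$, so
$$1>\sum_z\frac1z\ge\frac1R\sum_z\int_z^{z+R}\frac{dy}{y}\ge\frac1R\ln\frac{q}{2R}.$$
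Thus $q<2Re^R$, and $R=\Omega(\log B)$. ∎

## References

- [ADD+93] I. Althöfer, G. Das, D. Dobkin, D. Joseph, J. Soares. On sparse spanners of weighted graphs. *Discrete Comput. Geom.*, 1993.
- [AHL02] N. Alon, S. Hoory, N. Linial. The Moore bound for irregular graphs. *Graphs Combin.*, 2002.
- [BCP25] S. Bhattacharya, R. Cen, D. Panigrahi. Fully dynamic set cover: worst-case recourse and update time. arXiv preprint, November 2025.
- [BFH19] A. Bernstein, S. Forster, M. Henzinger. A deamortization approach for dynamic spanner and dynamic maximal matching. *SODA*, 2019.
- [BKS12] S. Baswana, S. Khurana, S. Sarkar. Fully dynamic randomized algorithms for graph spanners. *ACM Trans. Algorithms*, 2012.
- [BP19] G. Bodwin, S. Patel. A trivial yet optimal solution to vertex fault tolerant spanners. *PODC*, 2019.
- [BSS22] S. Bhattacharya, T. Saranurak, P. Sukprasert. Simple dynamic spanners with near-optimal recourse against an adaptive adversary. *ESA*, 2022.
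- [CP26] J. Chuzhoy, M. Parter. Fully dynamic algorithms for graph spanners via low-diameter router decomposition. arXiv:2601.20718.
- [DR91] P. Dietz, R. Raman. Persistence, amortization and randomization. *SODA*, 1991.
- [DS87] P. Dietz, D. Sleator. Two algorithms for maintaining order in a list. *STOC*, 1987.
- [MPS25] S. Meierhans, M. Probst Gutenberg, T. Saranurak. Expander pruning with polylogarithmic worst-case recourse and update time. arXiv:2504.00544.
- [SS21] N. Solomon, S. Solomon. A generalized matching reconfiguration problem. *ITCS*, 2021.
- [SU25] S. Solomon, A. Uzrad. Dynamic set cover with worst-case recourse. arXiv:2511.07354.
- [SUZ24] S. Solomon, A. Uzrad, T. Zhang. A lossless deamortization for dynamic greedy set cover. *FOCS*, 2024.
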